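\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title[Ferromagnetic fluctuations by convexity]{A convexity proof of the central limit theorem for the Sherrington--Kirkpatrick model with ferromagnetic interaction}
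\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 82B44; Secondary: 82D30.}
\keywords{Spin glass, Central limit theorem, Gaussian convexity, Fractional moments.}

\begin{abstract}
Dey and Kang proved that a mixed even $p$-spin model with a Curie--Weiss term has, in its ferromagnetic regime, the same free energy fluctuations as the model in an effective external field, and that these fluctuations are Gaussian. Their argument depends on Chen's disorder chaos theorem and on the central limit theorem of Chen, Dey, and Panchenko. We give a short proof that needs neither result and makes no estimate on overlaps. Guerra's bound for small positive and negative moments of the partition function, together with Gaussian convexity, shows that every convex Lipschitz function of the disorder lying within $o(N)$ of the logarithm of the partition function shares its fluctuations. The comparison, the Gaussian limit, and a closed formula for the variance all follow.
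\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
Adding a Curie--Weiss term to the Sherrington--Kirkpatrick (SK) Hamiltonian~\cite{SK75} produces the SK model with ferromagnetic interaction (SKFI). When this term is strong, the system acquires a magnetization $\mu\ne0$, and to leading order the term acts as an external field proportional to $\mu$~\cite{Chen14}. The main result of Dey and Kang~\cite[Theorem~2.4 and Corollary~2.5]{DK26} says that the same description is accurate for the fluctuations of the free energy.

The obstacle is a gap between two scales. Linearizing the Curie--Weiss term changes the logarithm of the partition function by $o(N)$, whereas the fluctuations have size $\sqrt N$. In~\cite{DK26} the gap is closed by disorder chaos~\cite{Chen13}. We show that it can be closed by convexity in the disorder.

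\subsection{The model}\label{subsec:model}
Let $\bb=(\beta_p)_{p\ge1}$ vanish for odd $p$ and satisfy $\sum_p2^p\beta_p^2<\infty$. We exclude $\bb=0$, for which nothing is random. Put
\begin{align*}
\xi(x):=\sum_{p}\beta_p^2x^p,\qquad \theta(x):=x\xi'(x)-\xi(x).
\end{align*}
The function $\xi$ is even and convex on $[-1,1]$, and $\theta'(x)=x\xi''(x)$. The disorder is a centered Gaussian process $H_N^{mix}$ on $\Sigma_N:=\{-1,1\}^N$ with
\begin{align*}
\E H_N^{mix}(\bs)H_N^{mix}(\bt)=N\xi(R_{\bs,\bt}),\qquad R_{\bs,\bt}:=\frac1N\sum_{i}\sigma_i\tau_i .
\end{align*}
Given $\gamma\ge0$ and $h\in\R$, and writing $m(\bs):=N^{-1}\sum_i\sigma_i$, define
\begin{align*}
H_N(\bs):=H_N^{mix}(\bs)+hNm(\bs)+\frac{\gamma N}{2}m(\bs)^2,\qquad Z_N:=\sum_{\bs\in\Sigma_N}e^{H_N(\bs)} .
\end{align*}
The free energy is $F_N=F_N(\bb,\gamma,h):=N^{-1}\ln Z_N$. For the SK model with the same disorder, $\gamma=0$, and external field $s$, we write $Z_N^{SK}(\bb,s)$ and $F_N^{SK}(\bb,s)$. The latter is convex in $s$. It is also even in $s$, because $H_N^{mix}(-\bs)=H_N^{mix}(\bs)$.

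\subsection{Limiting free energy and the Parisi formula}\label{subsec:parisi}
Throughout, $z$ is a standard Gaussian variable, and for a random variable $X$ we set
\begin{align*}
T_\lambda X:=\frac1\lambda\ln\E e^{\lambda X}\quad(\lambda\ne0),\qquad T_0X:=\E X .
\end{align*}
Let $\zeta$ be the distribution function of a probability measure on $[0,1]$. If $\zeta$ is a step function, the solution $\Phi_\zeta$ of the Parisi PDE is given by $\Phi_\zeta(1,x)=\ln\cosh x$ and
\begin{align}\label{eq:recursion}
\Phi_\zeta(q,x)=T_a\,\Phi_\zeta\big(r,\,x+\sqrt{\xi'(r)-\xi'(q)}\,z\big)\qquad\text{whenever $\zeta=a$ on $[q,r)$.}
\end{align}
Both the definition and~\eqref{eq:recursion} extend to all $\zeta$ through the standard estimate~\cite{Gue03,JT16}
\begin{align}\label{eq:lipschitz}
\|\Phi_\zeta-\Phi_{\tilde\zeta}\|_\infty\le C(\xi)\int_0^1|\zeta(r)-\tilde\zeta(r)|\,dr .
\end{align}
Each $\Phi_\zeta(q,\cdot)$ is even, strictly convex, $1$-Lipschitz, and $C^2$ with bounded second derivative~\cite{AC15}. The Parisi formula~\cite{Tal06} states that
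\begin{align}\label{eq:parisi}
F^{SK}(\bb,s):=\lim_{N\to\infty}\E F_N^{SK}(\bb,s)=\min_\zeta\Big\{\ln2+\Phi_\zeta(0,s)-\frac12\int_0^1\zeta\,d\theta\Big\}.
\end{align}
We denote the minimizer, which is unique~\cite{AC15}, by $\zeta_P$. We write $\Phi:=\Phi_{\zeta_P}$ and $d:=\inf\{q:\zeta_P(q)>0\}$. These objects depend on $s$, as do
\begin{align}\label{eq:v}
U_q:=\Phi\big(q,\,s+\sqrt{\xi'(q)}\,z\big),\qquad v(q):=\var U_q-\theta(q),\qquad 0\le q\le d .
\end{align}
For the SKFI model, the limiting magnetizations~\cite{Chen14} are described by
\begin{align*}
\ell(x):=F^{SK}(\bb,\gamma x+h)-\frac{\gamma x^2}{2},\qquad \Omega=\Omega(\bb,\gamma,h):=\argmax_{x\in[-1,1]}\ell(x).
\end{align*}

\subsection{Main results}\label{subsec:main}
The following is~\cite[Theorem~2.4]{DK26}, without the assumption $\mu\ne0$ made there.

\begin{thm}\label{thm:main}
If $\Omega(\bb,\gamma,h)$ equals $\{\mu\}$ or $\{-\mu,\mu\}$, then
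\begin{align*}
\lim_{N\to\infty}N\var\Big(F_N(\bb,\gamma,h)-F_N^{SK}(\bb,\gamma\mu+h)\Big)=0 .
\end{align*}
\end{thm}

In~\cite{CDP17,DK26} the limiting variance is expressed through a family of fixed points. Let $s\ne0$, in which case $d>0$. For $0\le c\le\xi'(d)$, let $(\chi_c^1,\chi_c^2)$ be a centered Gaussian pair with both variances equal to $\xi'(d)$ and covariance $c$, and set
\begin{align*}
\varphi_t(u):=\E\big[\partial_x\Phi(d,s+\chi^1_{c})\,\partial_x\Phi(d,s+\chi^2_{c})\big]\quad\text{with } c=t\xi'(u),\qquad u\in[0,d].
\end{align*}
For $0<t<1$ one has $\varphi_t(d)<d$, and $\varphi_t$ has exactly one fixed point $u_t$ in $[0,d]$~\cite[Proposition~1]{Chen13}. This allows one to define
\begin{align}\label{eq:nu}
\nu(\bb,s):=\int_0^1\xi(u_t)\,dt .
\end{align}
We use these facts only to match our formula for the variance with~\eqref{eq:nu}.

\begin{cor}\label{cor:clt}
In the setting of Theorem~\ref{thm:main}, define $d$ and $v$ with $s=\gamma\mu+h$. Then
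\begin{align}\label{eq:clt}
N\var F_N\longrightarrow v(d)\qquad\text{and}\qquad \sqrt N\,(F_N-\E F_N)\overset{d}{\longrightarrow}\cN\big(0,v(d)\big).
\end{align}
If $\mu\ne0$, then $s\ne0$ and $v(d)=\nu(\bb,s)>0$.
\end{cor}

\begin{rem}[The $2$-spin model]
For $\xi(x)=\beta^2x^2/2$, the process $H_N^{mix}$ has the law of $\beta N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\beta z/\sqrt2$, where $z$ and the $g_{ij}$ are independent standard Gaussians. The last term moves $F_N$ by $O(N^{-1})$ in $L^2$. Hence Corollary~\ref{cor:clt} also contains~\cite[Theorem~1.4(iii)]{DK26}.
\end{rem}

\subsection{Related results}\label{subsec:related}
\textbf{The earlier proof.} Dey and Kang write the variance in Theorem~\ref{thm:main} in terms of overlaps between systems with correlated disorder. They control these overlaps by Chen's chaos theorem~\cite[Theorem~1]{Chen13}, whose proof is a long analysis of a two-dimensional Guerra--Talagrand bound, on top of the Parisi formula. The Gaussian limit is then taken from~\cite{CDP17}, where it is derived from the chaos theorem by Stein's method. We keep the Parisi formula, but use no coupled systems, no chaos, and no previous limit theorem. Apart from the facts on the SK model in Section~\ref{subsec:parisi}, the proofs of Theorem~\ref{thm:main} and~\eqref{eq:clt} use only general facts about Gaussian and Poisson processes.

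\textbf{Gaussian convexity.} Chen~\cite{Chen23} proved that $\lambda\mapsto T_\lambda X$ is convex when $X$ is a convex function of a Gaussian vector. Lemma~\ref{lem:monotone} is a consequence of his theorem, and its proof is a version of his that treats both signs of $\lambda$ together. Schertzer~\cite{Sch26} and Aronow and Lopatto~\cite{AL26} used this convexity to bound the variance at zero field. The latter paper is the closest to ours in method: it combines convexity with fractional moments, and it truncates the Parisi minimizer from below as we do in Section~\ref{subsec:stability}. For ferromagnets, a similar passage from a convexity property to a central limit theorem is classical and rests on the GHS inequality~\cite[Chapter~V]{Ell85}.

\textbf{Fractional moments.} The idea of reading fluctuations from $\E Z^\lambda$ at small $\lambda$ comes from the replica method; see~\cite{CPSV92}. Talagrand~\cite{Tal07} extended Guerra's bound~\cite{Gue03} to such moments; see also~\cite{CGKLM26}. Lemma~\ref{lem:guerra} is the form of this bound that we need. We prove it by the method of Aizenman, Sims, and Starr~\cite{ASS03}, using Ruelle's cascades~\cite{Rue87,Pan13}.

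\textbf{Other fluctuation results.} When the Parisi measure is a point mass, $v(d)$ reduces to $\var\ln\cosh(s+\sqrt{\xi'(d)}z)-\theta(d)$, the variance found by Guerra and Toninelli~\cite{GT02} for the $2$-spin model at high temperature. The spherical SKFI model is treated in~\cite{BL17}. For the paramagnetic, critical, and spin glass regimes at their own finer scales, which we do not consider, see~\cite{Ban20,DK26}.

\subsection{Organization and notation}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:clt} in Section~\ref{sec:variance}. Since $\Sigma_N$ is finite, we may write $H_N^{mix}(\bs)=a_{\bs}\cdot g$, where $g$ is a finite-dimensional standard Gaussian vector and $|a_{\bs}|^2=N\xi(1)$. We call a random variable \emph{convex} if it is a convex Lipschitz function of $g$. Finite maxima and averages of convex variables are convex. The variable $\ln Z_N^{SK}(\bb,s)$ is convex, with Lipschitz constant at most $\sqrt{N\xi(1)}$.

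%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ferromagnetic regime: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Setting and outline of the proof}
For a Lipschitz function $X$ of a Gaussian vector, define the continuous function
\begin{align*}
\kappa_X(\lambda):=\frac{2}{\lambda^2}\ln\E e^{\lambda(X-\E X)}=\frac2\lambda\,(T_\lambda X-\E X),\qquad \kappa_X(0):=\var X .
\end{align*}
Fluctuations of size $\sqrt N$ are governed by $\kappa_X(\lambda)/N$ at $\lambda=O(N^{-1/2})$. The first lemma traps these values between the values at fixed positive and negative $\lambda$, where errors of size $o(N)$ in $X$ do not matter. The second lemma bounds the values at fixed $\lambda$.

\begin{lem}\label{lem:monotone}
If $X$ is convex, then $\kappa_X$ is non-decreasing on $\R$.
\end{lem}

\begin{lem}\label{lem:guerra}
Let $\zeta$ be a distribution function on $[0,1]$, let $q\in[0,1]$, and let $\lambda<1$ be non-zero with $\lambda\le\zeta(q)$. Then for all $N$ and $s$,
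\begin{align*}
\frac1N\,T_\lambda\ln Z_N^{SK}(\bb,s)\le\ln2+T_\lambda\Phi_\zeta\big(q,\,s+\sqrt{\xi'(q)}\,z\big)-\frac\lambda2\,\theta(q)-\frac12\int_q^1\zeta\,d\theta .
\end{align*}
\end{lem}

The lemmas are proved in Sections~\ref{subsec:monotone} and~\ref{subsec:guerra}. We first deduce from them a stability property of the SK free energy, and then apply it to the SKFI model.

\subsection{Convex perturbations of the SK free energy}\label{subsec:stability}

\begin{prop}\label{prop:stability}
Fix $s\in\R$ and let $X_N:=\ln Z_N^{SK}(\bb,s)$. If $Y_N$ is convex and $\|Y_N-X_N\|_\infty=o(N)$, then
\begin{align*}
\frac{\var Y_N}{N}\longrightarrow v(d),\qquad \frac{Y_N-\E Y_N}{\sqrt N}\overset{d}{\longrightarrow}\cN\big(0,v(d)\big),\qquad \frac{\var(Y_N-X_N)}{N}\longrightarrow0 .
\end{align*}
\end{prop}

\begin{proof}
Let $q\in[0,d]$. Since $\zeta_P=0$ on $[0,q)$, formulas~\eqref{eq:recursion} and~\eqref{eq:parisi} give
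\begin{align*}
F^{SK}(\bb,s)=\ln2+\E U_q-\frac12\int_q^1\zeta_P\,d\theta .
\end{align*}
Also $T_\lambda U_q=\E U_q+\frac\lambda2\var U_q+o(\lambda)$. So Lemma~\ref{lem:guerra} with $\zeta=\zeta_P$ shows that, as $\lambda\uparrow0$,
\begin{align}\label{eq:tangent}
\frac1N\,T_\lambda X_N\le F^{SK}(\bb,s)+\frac\lambda2\,v(q)+o(|\lambda|),
\end{align}
with an error independent of $N$. When $q=d$, the bound~\eqref{eq:tangent} also holds as $\lambda\downarrow0$. To see this, apply the lemma with $\zeta=\max(\zeta_P,\lambda)\mathbf 1_{[d,1]}$. Because $\zeta_P>0$ on $(d,1]$,
\begin{align*}
\int_0^1|\zeta-\zeta_P|\,dr\le\lambda\,\mathrm{Leb}\{r\in(d,1]:\zeta_P(r)<\lambda\}=o(\lambda),
\end{align*}
and by~\eqref{eq:lipschitz} it costs $o(\lambda)$ to replace $\zeta$ by $\zeta_P$ in the resulting bound.

Now $|T_\lambda Y_N-T_\lambda X_N|\le\|Y_N-X_N\|_\infty=o(N)$ and $\E Y_N/N\to F^{SK}(\bb,s)$. Subtract $\E Y_N/N$ from~\eqref{eq:tangent} and divide by $\lambda/2$, which reverses the inequality for negative $\lambda$. We obtain, as $\lambda\downarrow0$,
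\begin{align*}
\liminf_{N\to\infty}\frac{\kappa_{Y_N}(-\lambda)}{N}\ge v(q)-o(1),\qquad \limsup_{N\to\infty}\frac{\kappa_{Y_N}(\lambda)}{N}\le v(d)+o(1).
\end{align*}
By Lemma~\ref{lem:monotone}, every sequence $\lambda_N\to0$ therefore satisfies
\begin{align}\label{eq:squeeze}
v(q)\le\liminf_{N\to\infty}\frac{\kappa_{Y_N}(\lambda_N)}{N}\le\limsup_{N\to\infty}\frac{\kappa_{Y_N}(\lambda_N)}{N}\le v(d),\qquad 0\le q\le d .
\end{align}
Take $q=d$. The choice $\lambda_N=0$ gives the first claim. The choice $\lambda_N=t/\sqrt N$ gives
\begin{align*}
\ln\E e^{t(Y_N-\E Y_N)/\sqrt N}\longrightarrow\frac{t^2}{2}\,v(d)\qquad\text{for all }t\in\R,
\end{align*}
and hence the second claim. Finally, the first claim applies to each of $X_N$, $Y_N$, and $(X_N+Y_N)/2$, so
\[
\var(Y_N-X_N)=2\var X_N+2\var Y_N-4\var\Big(\frac{X_N+Y_N}{2}\Big)=o(N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:mainproof}
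\begin{proof}
We localize the magnetization in the manner of~\cite{Chen14}. For $x\in[-1,1]$, consider the convex variable
\begin{align*}
L_N(x):=\ln Z_N^{SK}(\bb,\gamma x+h)-\frac{\gamma Nx^2}{2}=\ln\sum_{\bs}\exp\Big(H_N(\bs)-\frac{\gamma N}{2}\big(m(\bs)-x\big)^2\Big).
\end{align*}
It is $2\gamma N$-Lipschitz in $x$, so $\E L_N/N\to\ell$ uniformly. If $\cM_N$ is the set of the $N+1$ values of $m$, the second expression shows that
\begin{align}\label{eq:sandwich}
\max_{\cM_N}L_N\le\ln Z_N\le\max_{\cM_N}L_N+\ln(N+1).
\end{align}
Define
\begin{align*}
\Omega_N:=\Big\{x\in\cM_N:\E L_N(x)\ge\max_{\cM_N}\E L_N-2N^{3/4}\Big\},\qquad \Lambda_N:=\max_{\Omega_N}L_N,
\end{align*}
and $\Delta_N:=\max_{\cM_N}|L_N-\E L_N|$. Comparison with a maximizer of $\E L_N$ on $\cM_N$ gives $L_N(x)\le\Lambda_N+2\Delta_N-2N^{3/4}$ for $x\in\cM_N\setminus\Omega_N$. By Gaussian concentration, $\pr(\Delta_N>t)\le2(N+1)e^{-t^2/(2N\xi(1))}$. Thus~\eqref{eq:sandwich} yields
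\begin{align}\label{eq:localize}
\|\ln Z_N-\Lambda_N\|_2\le\ln(N+1)+2\,\big\|(\Delta_N-N^{3/4})_+\big\|_2=O(\ln N).
\end{align}

Next, $L_N$ is constant on $\Omega$. Only the case $\Omega=\{-\mu,\mu\}$ with $\mu\ne0$ needs an argument, and by spin-flip symmetry it is enough to show that $h=0$. We have $\gamma>0$, since otherwise $\Omega=[-1,1]$. The even convex function $F^{SK}(\bb,\cdot)$ takes the same value at $h+\gamma\mu$ and $h-\gamma\mu$. If $h\ne0$, these points have different moduli, so the function is constant on $[-|h|-\gamma|\mu|,\,|h|+\gamma|\mu|]$. Then $\ell(0)>\ell(\mu)$, a contradiction.

Uniform convergence of $\E L_N/N$ implies $\delta_N:=\max_{x\in\Omega_N}\operatorname{dist}(x,\Omega)\to0$. Since $L_N=L_N(\mu)$ on $\Omega$, we have $|\Lambda_N-L_N(\mu)|\le2\gamma N\delta_N$ for every realization of the disorder. Hence Proposition~\ref{prop:stability} applies with $s=\gamma\mu+h$ and $Y_N=\Lambda_N+\gamma N\mu^2/2$. It gives
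\begin{align*}
\var\big(\Lambda_N-\ln Z_N^{SK}(\bb,\gamma\mu+h)\big)=o(N),
\end{align*}
and by~\eqref{eq:localize} we may replace $\Lambda_N$ by $\ln Z_N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:monotone}}\label{subsec:monotone}
\begin{proof}
Let $B$ be a standard Brownian motion in $\R^n$. For Lipschitz $f:\R^n\to\R$, the Bou\'e--Dupuis formula (\cite{BD98}; see~\cite[Lemma~1]{Chen23} for this version) reads
\begin{align*}
\ln\E e^{f(B_1)}=\sup_b\,\E\Big[f\Big(B_1+\int_0^1b_t\,dt\Big)-\frac12\int_0^1|b_t|^2\,dt\Big],
\end{align*}
where $b$ ranges over progressively measurable processes with $\E\int_0^1|b_t|^2dt<\infty$. Write $X=f(B_1)$ with $f$ convex. For $\lambda\ne0$, apply the formula to $\lambda f$ and replace $b$ by $\lambda b$:
\begin{align*}
\kappa_X(\lambda)=\sup_b\,\E\bigg[2\,\frac{f\big(B_1+\lambda\int_0^1b_t\,dt\big)-f(B_1)}{\lambda}-\int_0^1|b_t|^2\,dt\bigg].
\end{align*}
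The difference quotient of a convex function is non-decreasing on $\R\setminus\{0\}$. The supremum inherits this property, and $\kappa_X$ is continuous at $0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:guerra}}\label{subsec:guerra}
\begin{proof}
The bound involves $\zeta$ only on $[q,1)$. By~\eqref{eq:lipschitz}, we may assume that $\zeta=\zeta_l$ on $[q_{l-1},q_l)$, where
\begin{align*}
q=q_0<\dots<q_k=1,\qquad \max(\lambda,0)<\zeta_1<\dots<\zeta_k<1 .
\end{align*}
(If $q=1$, then $k=0$ and the tree below is a single leaf of weight one.)

\emph{The cascade.} Let $(\pi_n)$ be a Poisson process on $(0,\infty)$ with intensity $x^{-1-a}dx$, where $0<a<1$. Let $V_n$ be i.i.d.\ copies of a positive variable $V$ with $\E V^a<\infty$, independent of $(\pi_n)$. The Laplace functional of the Poisson process gives $\E\exp(-t\sum_n\pi_nV_n)=\exp(-c_at^a\E V^a)$ for $t\ge0$, with $c_a\in(0,\infty)$. Consequently,
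\begin{align}\label{eq:stable}
\sum_n\pi_nV_n\overset{d}{=}(\E V^a)^{1/a}\sum_n\pi_n,
\end{align}
and the positive $a$-stable variable $\sum_n\pi_n$ has finite moments of all real orders below $a$.

Consider the rooted tree with leaves $\alpha\in\mathbb N^k$. For $1\le l\le k$, label the children of each vertex of depth $l-1$ by the points of an independent process $(\pi_n)$ with $a=\zeta_l$. Let $w_\alpha$ be the product of the labels on the path to $\alpha$, and let $W:=\sum_\alpha w_\alpha$. Given centered Gaussian vectors $\eta_0,\dots,\eta_k$, attach an independent copy of $\eta_l$ to each vertex of depth $l$, and let $\eta(\alpha)$ be their sum on the path to $\alpha$, root included. If Lipschitz functions $\Psi_l$ satisfy $\Psi_{l-1}(x)=T_{\zeta_l}\Psi_l(x+\eta_l)$, we claim that
\begin{align}\label{eq:cascade}
T_\lambda\ln\sum_\alpha w_\alpha e^{\Psi_k(\eta(\alpha))}=T_\lambda\ln W+T_\lambda\Psi_0(\eta_0),
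\end{align}
with all terms finite. Let $W_l$ be the total weight of the subtree below a vertex of depth $l$, so that $W_k=1$ and $W_0=W$. Given that the Gaussian sum up to this vertex equals $x$, the weighted sum of $e^{\Psi_k}$ over the subtree has the law of $W_le^{\Psi_l(x)}$. This is clear for $l=k$. To pass from $l$ to $l-1$, apply~\eqref{eq:stable} with $a=\zeta_l$, once to $V=W_le^{\Psi_l(x+\eta_l)}$ with independent factors, and once to $V=W_l$. The required moment is finite because, for $l<k$, the variable $W_l$ is stable of index $\zeta_{l+1}>\zeta_l$. The case $l=0$ gives~\eqref{eq:cascade}, and $\E W^\lambda<\infty$ because $\lambda<\zeta_1$.

\emph{The comparison.} Let $\alpha\wedge\alpha'$ be the depth of the last common vertex of two paths. The construction above provides independent Gaussian fields $y,z_1,\dots,z_N$ on the leaves, independent of $H_N^{mix}$ and of the weights, with
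\begin{align*}
\E y(\alpha)y(\alpha')=N\theta(q_{\alpha\wedge\alpha'}),\qquad \E z_i(\alpha)z_i(\alpha')=\xi'(q_{\alpha\wedge\alpha'}).
\end{align*}
For $j=(\bs,\alpha)$, set
\begin{align*}
A_j:=H_N^{mix}(\bs)+y(\alpha),\qquad \tilde A_j:=\sum_i\sigma_iz_i(\alpha),\qquad c_j:=w_\alpha e^{sNm(\bs)} .
\end{align*}
If $j'=(\bt,\alpha')$, $R=R_{\bs,\bt}$, and $r=q_{\alpha\wedge\alpha'}$, then convexity of $\xi$ gives
\begin{align*}
D_{jj'}:=\E A_jA_{j'}-\E\tilde A_j\tilde A_{j'}=N\big(\xi(R)-\xi(r)-\xi'(r)(R-r)\big)\ge0,
\end{align*}
and $D_{jj}=0$. Condition on the weights and keep finitely many leaves. With $S(x):=\sum_jc_je^{x_j}$ and $f:=S^\lambda/\lambda$, we have
\begin{align*}
\partial_j\partial_{j'}f=(\lambda-1)\,S^{\lambda-2}c_jc_{j'}e^{x_j+x_{j'}}\le0\qquad\text{for }j\ne j',
\end{align*}
whatever the sign of $\lambda$. Gaussian integration by parts yields
\begin{align*}
\E f(A)-\E f(\tilde A)=\frac12\int_0^1\sum_{j,j'}D_{jj'}\,\E\,\partial_j\partial_{j'}f\big(\sqrt t\,A+\sqrt{1-t}\,\tilde A\big)\,dt\le0 .
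\end{align*}
Restore all leaves by monotone convergence and average over the weights. For either sign of $\lambda$, the resulting inequality says that
\begin{align}\label{eq:compare}
T_\lambda\ln S(A)\le T_\lambda\ln S(\tilde A).
\end{align}

The variable $S(A)$ is the product of the independent factors $Z_N^{SK}(\bb,s)$ and $\sum_\alpha w_\alpha e^{y(\alpha)}$. So~\eqref{eq:cascade} with $\Psi_l(x)=x+\frac N2\int_{q_l}^1\zeta\,d\theta$ gives
\begin{align*}
T_\lambda\ln S(A)=T_\lambda\ln Z_N^{SK}(\bb,s)+T_\lambda\ln W+\frac{N\lambda}{2}\,\theta(q)+\frac N2\int_q^1\zeta\,d\theta .
\end{align*}
On the other side, $S(\tilde A)=\sum_\alpha w_\alpha\prod_i2\cosh(s+z_i(\alpha))$. By~\eqref{eq:recursion}, we can apply~\eqref{eq:cascade} with $\Psi_l(x)=N\ln2+\sum_i\Phi_\zeta(q_l,s+x_i)$, and we find
\begin{align*}
T_\lambda\ln S(\tilde A)=T_\lambda\ln W+N\ln2+N\,T_\lambda\Phi_\zeta\big(q,\,s+\sqrt{\xi'(q)}\,z\big).
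\end{align*}
Insert these identities in~\eqref{eq:compare} and cancel $T_\lambda\ln W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit law: proof of Corollary~\ref{cor:clt}}\label{sec:variance}

\begin{proof}
In Section~\ref{subsec:mainproof} we checked that Proposition~\ref{prop:stability} applies to $\Lambda_N+\gamma N\mu^2/2$. Its first two claims and~\eqref{eq:localize} prove~\eqref{eq:clt}.

Let $\mu\ne0$, and recall that $\gamma>0$. If $s=0$, then $\ell(\mu)<F^{SK}(\bb,0)\le F^{SK}(\bb,h)=\ell(0)$, which is impossible. Thus $s\ne0$. It remains to evaluate the integral~\eqref{eq:nu}. For $t\in[0,1]$ and $u\in[0,d]$, define
\begin{align*}
K(c):=\cov\big(\Phi(d,s+\chi_c^1),\,\Phi(d,s+\chi_c^2)\big),\qquad G(t,u):=K\big(t\xi'(u)\big)-t\theta(u),
\end{align*}
and $J(t):=\max_{u\in[0,d]}G(t,u)$. By Gaussian integration by parts, $K$ is $C^1$ and $K'(t\xi'(u))=\varphi_t(u)$. Therefore
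\begin{align*}
\partial_uG(t,u)=t\xi''(u)\big(\varphi_t(u)-u\big),\qquad \partial_tG(t,u)=\xi'(u)\varphi_t(u)-\theta(u).
\end{align*}
Fix $0<t<1$. As observed in~\cite{CDP17}, we have $\varphi_t(0)=(\E\partial_x\Phi(d,s+\chi_0^1))^2>0$, because $\partial_x\Phi(d,\cdot)$ is odd and strictly increasing and $s\ne0$. So $u_t>0$, and hence $\nu(\bb,s)>0$. The function $\varphi_t(u)-u$ is positive at $0$, negative at $d$, and vanishes only at $u_t$. It follows that $J(t)=G(t,u_t)$.

The function $J$ is Lipschitz, and $J-G(\cdot,u_t)$ attains its minimum at $t$. At every point of differentiability in $(0,1)$, therefore,
\begin{align*}
J'(t)=u_t\,\xi'(u_t)-\theta(u_t)=\xi(u_t).
\end{align*}
Since $J(0)=0$, we conclude that $\nu(\bb,s)=J(1)$.

For $c=\xi'(u)$, write $\chi_c^i=\sqrt{\xi'(u)}\,z+\sqrt{\xi'(d)-\xi'(u)}\,z^i$ with independent standard Gaussians $z,z^1,z^2$. Conditioning on $z$ and using~\eqref{eq:recursion} with $a=0$ gives $K(\xi'(u))=\var U_u$, that is, $G(1,u)=v(u)$. By~\eqref{eq:squeeze}, the maximum of $v$ on $[0,d]$ is $v(d)$. Hence $\nu(\bb,s)=v(d)$.
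\end{proof}

\end{document}
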